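\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}

\title{\bf The Minimum Size of Redundantly Rigid Graphs\\ in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-vertex rigid (resp.\ $k$-edge rigid) in $\R^d$ if it stays generically rigid whenever fewer than $k$ vertices (resp.\ edges) are deleted. We ask how few edges such a graph on $n$ vertices can have, for fixed $d\ge3$ and $k\ge2$ and large $n$.

We solve the edge version for all $d$ and $k$, both for rigidity and for global rigidity. For the vertex version we prove that the minimum is $\lceil(d+k-1)n/2\rceil$ whenever $k\ge d+2$, which confirms a conjecture of Kaszanitzky and Kir\'aly in every dimension. We also find the exact value for $k\le(d+6)/2$, and determine it to within $d-4$ for the remaining $k$. Analogous results hold for global rigidity. In particular, all four problems are solved in dimensions three and four.
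\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ in $\R^d$ is a simple graph $G=(V,E)$ with a placement $p:V\to\R^d$. It is \emph{globally rigid} if all placements with the same edge lengths are congruent to $p$, and \emph{rigid} if this holds for those close to $p$. For \emph{generic} placements, whose coordinates satisfy no nonzero rational polynomial, both properties depend only on $G$ and $d$ \cite{AR,GHT}. We may therefore speak of rigid and globally rigid graphs in $\R^d$.

To treat the two notions together, let $P_0$ denote rigidity and $P_1$ global rigidity in $\R^d$. Throughout, $\gamma\in\{0,1\}$ and $D=\binom{d+1}{2}$. If a graph $G$ on $n\ge d+2$ vertices has property $P_\gamma$, then
\begin{equation}\label{eq:basic}
|E(G)|\ge dn-D+\gamma\qquad\text{and}\qquad\delta(G)\ge d+\gamma,
\end{equation}
see \cite{AR,Hen}. We are interested in the number of extra edges needed to make these properties survive failures.

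\begin{question}
What is the minimum number $f_\gamma(n,d,k)$ of edges in an $n$-vertex graph that has property $P_\gamma$ after the deletion of any set of fewer than $k$ edges?
\end{question}

\begin{question}
What is the corresponding minimum $g_\gamma(n,d,k)$ when fewer than $k$ vertices are deleted?
\end{question}

The subject goes back to Servatius \cite{Ser}, who showed that $g_0(n,2,2)=2n-1$. Further small cases were studied in connection with formations and sensor networks \cite{MYA,SYA}. Kaszanitzky and Kir\'aly \cite{KK} gave lower bounds on $g_0$ for all $d$ and $k$, and matching constructions for $k=2$ and for $k=d=3$. Jord\'an \cite{Jor} completed the solution of all four problems in the plane. Jord\'an, Poston and Roach \cite{JPR} solved them in $\R^3$, apart from four special cases; see also \cite{CJJP}. Much less is known for $d\ge4$.

The inequalities in \eqref{eq:basic} give two lower bounds on $f_\gamma$. Our first result shows that the larger one is always attained, which answers Question~1. In the three theorems below, $d\ge3$ and $k\ge2$ are fixed and $n$ is sufficiently large.

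\begin{theorem}\label{thm:edge}
$\displaystyle f_\gamma(n,d,k)=\max\Big\{dn-D+k-1+\gamma,\ \Big\lceil\frac{(d+k-1+\gamma)n}{2}\Big\rceil\Big\}.$
\end{theorem}

The second term, which comes from the minimum degree, is also a lower bound on $g_\gamma$. Kaszanitzky and Kir\'aly \cite{KK} conjectured that for rigidity it is tight when $k\ge d+2$, and this was verified for $d=2$ in \cite{Jor}. We prove it in all other dimensions.

\begin{theorem}\label{thm:large}
If $k+\gamma\ge d+2$, then $g_\gamma(n,d,k)=\lceil(d+k-1+\gamma)n/2\rceil$.
\end{theorem}

For smaller $k$ the answer is $dn+O(1)$, and the task is to find the constant term.

\begin{theorem}\label{thm:small}
Let $k+\gamma\le d+1$, and put $\mu=\max\{0,2k+\gamma-d-3\}$. Then
\[
\min\{\mu,3-\gamma\}\ \le\ g_\gamma(n,d,k)-\big(dn-D+(k-1)d+\gamma\big)\ \le\ \mu .
\]
In particular, the upper bound is exact if $2k\le d+6-2\gamma$.
\end{theorem}

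For $d\in\{3,4\}$ these theorems cover every $k$. For example,
\[
g_0(n,3,4)=3n+5,\qquad g_1(n,3,2)=3n-2,\qquad g_1(n,3,3)=3n+2 .
\]
For $d\ge5$ and $(d+6)/2<k+\gamma\le d+1$ we do not obtain the exact value of $g_\gamma$. There our bounds differ by at most $d-4$.

The main difficulty is that, for small $k$, an extremal graph has no edge to spare after a typical deletion. We need a large family of graphs for which the count in \eqref{eq:basic} is sufficient. Theorem~\ref{thm:main} provides one: under two mild conditions, a bounded modification of a suitable $2d$-regular graph is either independent or (globally) rigid.

The proof starts from a degenerate framework whose rigidity matrix splits into $D$ incidence matrices. These frameworks are due to Lew, Nevo, Peled and Raz \cite{LNPR}; see also Tay \cite{Tay} and Krivelevich, Lew and Michaeli \cite{KLM}. Deletions usually leave such a framework with both stresses and nontrivial motions. We show that these can be cancelled against each other by moving boundedly many vertices. For global rigidity we add a transcendence degree argument about the kernel of a stress matrix.

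\subsubsection*{Paper organization and notation}

Section~\ref{sec:prelim} contains the tools on stresses. The $2d$-regular base graphs are constructed in Section~\ref{sec:base}, and their modifications are analysed in Section~\ref{sec:main}. The three theorems above are deduced in Section~\ref{sec:extremal}.

We write $N(v)$ for the neighbourhood of $v$, put $N[v]=N(v)\cup\{v\}$, and let $N(W)$ be the set of vertices outside $W$ with a neighbour in $W$. The number of edges spanned by $U$ is $i(U)$. For a function $z$ on the vertices and an (arbitrarily oriented) edge $e=uv$, let $\Delta_ez=z(u)-z(v)$. The dimension $d\ge3$ is fixed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Motions and stresses}

The \emph{rigidity matrix} of $(G,p)$ maps $y:V\to\R^d$ to $(\ip{\Delta_ep}{\Delta_ey})_{e\in E}$. The elements of its kernel are \emph{motions}, and those of its left kernel are \emph{stresses}. The motions $y(v)=Sp(v)+b$ with $S$ skew-symmetric are \emph{trivial}. The rank is largest at generic $p$. A graph on $n\ge d+1$ vertices is rigid if and only if this largest rank is $dn-D$, and it is \emph{independent} if the rank is $|E|$. Adding a new vertex of degree at least $d+\gamma$ preserves $P_\gamma$.

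For $\omega\in\R^E$, let $\Omega(\omega)$ be the symmetric matrix given by
\[
z^T\Omega(\omega)z'=\sum_{e\in E}\omega_e\,\Delta_ez\,\Delta_ez'\qquad(z,z'\in\R^V).
\]
Then $\omega$ is a stress if and only if the coordinate functions $p^1,\dots,p^d$ lie in $\ker\Omega(\omega)$.

\begin{theorem}[Connelly \cite{Con}]\label{thm:connelly}
If a generic framework $(G,p)$ on at least $d+2$ vertices has a stress $\omega$ with $\dim\ker\Omega(\omega)=d+1$, then it is globally rigid.
\end{theorem}

Near a placement where the rigidity matrix has its largest rank, the stress space has a basis given by rational functions of the placement, with rational coefficients. Hence the rank of $\Omega(\omega)$ for a stress at such a placement is at most the maximum of this rank over the stresses at a generic placement; see \cite{CW}.

\begin{lemma}\label{lem:perturb}
Let $A(s)$ be a smooth family of matrices. If $\omega^TA(0)=0$, $A(0)y=0$ and $\omega^TA'(0)y\neq0$, then $\rank A(s)>\rank A(0)$ for all small $s\neq0$.
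\end{lemma}

\begin{proof}
Choose bases in which $A(0)=\mathrm{diag}(I_r,0)$ and $\omega$, $y$ are the $(r+1)$st basis vectors. The leading minor of order $r+1$ is then $s\,\omega^TA'(0)y+O(s^2)$.
\end{proof}

\subsection{The kernel of a generic stress matrix}

In this subsection $G$ is rigid, $p$ is generic, $\omega$ is a stress of $(G,p)$ that maximizes $\rank\Omega(\omega)$, and $Y=\ker\Omega(\omega)$. Call $Z\subseteq V$ \emph{affine} if every $z\in Y$ agrees on $Z$ with an affine function of $p$. By Theorem~\ref{thm:connelly}, if $V$ is affine and $|V|\ge d+2$, then $G$ is globally rigid.

The first lemma is an infinitesimal form of the flatness of contact loci used by Gortler, Healy and Thurston \cite{GHT}. We give a direct proof.

\begin{lemma}\label{lem:products}
For all $z,z'\in Y$ there is $y\in Y^d$ with $\Delta_ez\,\Delta_ez'=\ip{\Delta_ep}{\Delta_ey}$ for every $e\in E$.
\end{lemma}

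\begin{proof}
Let $\eta\in\R^E$ be orthogonal to all vectors $(\ip{\Delta_ep}{\Delta_ey})_e$ with $y\in Y^d$. We must show that $z^T\Omega(\eta)z'=0$. Each $\Omega(\eta)p^i$ is orthogonal to $Y$, so it equals $-\Omega(\omega)x^i$ for some $x^i\in\R^V$.

For small $s$ the stress spaces of $p+sx$ form a smooth bundle. Take a section $\omega(s)$ with $\omega(0)=\omega$. Differentiating $\Omega(\omega(s))(p^i+sx^i)=0$ shows that $\eta-\omega'(0)$ is a stress of $p$. After adding $s$ times a section through this stress, we may assume that $\omega'(0)=\eta$. Since $\rank\Omega(\omega(s))\le\rank\Omega(\omega)$, Lemma~\ref{lem:perturb} gives $z^T\Omega(\eta)z'=0$.
\end{proof}

\begin{lemma}\label{lem:blocks}
There is a set $X$ of at most $d(\dim Y)^3$ vertices such that the vertex set of every $2$-connected subgraph of $G-X$ is affine.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_r$ be a basis of $Y$. By Lemma~\ref{lem:products} there are $dr^3$ real numbers $\theta_{abci}$ with
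\[
\Delta_ez_a\,\Delta_ez_b=\sum_{c}\Big(\sum_i\theta_{abci}\,\Delta_ep^i\Big)\Delta_ez_c\qquad(e\in E).
\]
Let $\K$ be the field they generate. As $p$ is generic, there is a set $X$ of at most $dr^3$ vertices such that the coordinates of the other vertices are algebraically independent over $\K$. The partial derivatives with respect to these coordinates extend to the algebraic closure of the field they generate over $\K$.

Fix $a$ and an edge $e=uv$ of $G-X$. The vector $(\Delta_ez_b)_b$ is nonzero, because $p^1\in Y$. Thus $\Delta_ez_a$ is an eigenvalue of a matrix whose entries are $\K$-linear forms in $\Delta_ep$. It is therefore a root of $F(T,\Delta_ep)$ for some irreducible homogeneous polynomial $F$ over $\K$ that is monic in $T$. Let $h_e$ be the gradient of $\Delta_ez_a$ with respect to $p(u)$. By implicit differentiation, the gradient with respect to $p(v)$ is $-h_e$, and all other gradients vanish. Euler's identity for $F$ gives $\Delta_ez_a=\ip{h_e}{\Delta_ep}$. Note that $h_e$ does not depend on the orientation of $e$.

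Around a cycle of $G-X$ the differences $\Delta_ez_a$ sum to zero. Differentiating at a vertex of the cycle shows that its two edges have the same vector $h_e$. Hence $h_e$ is constant on every $2$-connected subgraph, and $z_a$ is an affine function of $p$ there.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $Z$ be an affine set that spans a matching of size $D$. If $v$ has at least $d+1$ neighbours in $Z$, then $Z\cup\{v\}$ is affine.
\end{lemma}

\begin{proof}
It suffices to show that each $z\in Y$ vanishing on $Z$ has $z(v)=0$. Take $y\in Y^d$ with $(\Delta_ez)^2=\ip{\Delta_ep}{\Delta_ey}$ for all $e$. On $Z$ we have $y=Sp+b$ for some matrix $S$ and vector $b$. The quadratic form of $S$ vanishes on $D$ generic edge directions, so $S$ is skew-symmetric. Subtracting a trivial motion, we may assume that $y=0$ on $Z$. Then $z(v)^2=\ip{p(v)-p(u)}{y(v)}$ for $d+1$ affinely independent points $p(u)$. This forces $y(v)=0$ and $z(v)=0$.
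\end{proof}

\section{The base graphs}\label{sec:base}

Let $V_1,\dots,V_d$ be disjoint \emph{classes} of $m$ vertices each. A \emph{type} is an unordered pair $ij$ of indices, where $i=j$ is allowed, so there are $D$ types. An edge between $V_i$ and $V_j$ has type $ij$. The $d$ types containing $i$ are the \emph{types at} each vertex of $V_i$.

Our graph $B_m$ is the union of cycles $C_\alpha$, one for each type. The cycle $C_{ii}$ is a Hamilton cycle on $V_i$, and for $i\neq j$ the cycle $C_{ij}$ is a Hamilton cycle of the complete bipartite graph between $V_i$ and $V_j$. Thus $B_m$ is $2d$-regular. We orient each $C_\alpha$, and call its subpaths \emph{arcs}.

Two definitions are needed. Each neighbour $x$ of a vertex $w\in V_l$ is specified by the type $\beta$ of $wx$ and a direction along $C_\beta$. A \emph{prescription} for the class $V_l$ assigns
\begin{itemize}[nosep]
\item to $w$ an arc of $C_\beta$, for each type $\beta$ at $w$, and
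\item to each neighbour $x$, specified by $\beta$ and a direction, an arc of $C_\tau$ for each type $\tau\ne\beta$ at $x$.
\end{itemize}
A vertex $w\in V_l$ \emph{satisfies} it if $w$ and its neighbours lie on all the arcs assigned to them.

Next, let $I\subseteq C_\alpha$ and $J\subseteq C_\tau$ be arcs, possibly equal. A vertex $u\in I$ is \emph{tied} to $J$ if there are an edge $uw$ of type other than $\alpha$ and a vertex $x\in N[w]\cap J$ with $(x,\tau)\neq(u,\alpha)$.

\begin{lemma}\label{lem:base}
Let $c=3d^2+3$. There are constants $c',\rho>0$ and, for all large $m$, graphs $B_m$ as above with the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)},itemsep=0pt]
\item The girth of $B_m$ tends to infinity.
\item Let $\log m\le L\le m^{1/(4c)}$. Suppose that all arcs of a prescription have at least $m/L$ vertices, except that one arc assigned to a neighbour is only required to have $L^c$ vertices. Then at least $L$ vertices satisfy the prescription.
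\item If $I$ and $J$ are arcs with at most $m^{1/10}$ vertices each, then at most $c'$ vertices of $I$ are tied to $J$.
\item If $|U|\le\rho m$, then $i(U)\le5|U|/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
View each $C_\alpha$ as a fixed cycle of positions, with $m$ positions reserved for each of its classes. Fill them by independent uniformly random bijections. We expose these by asking for the vertex at a position, or for the position of a vertex on a cycle. Each new answer is uniform among the values not yet used in that bijection. We show that (B2)--(B4) hold with probability $1-o(1)$, and that for each fixed $g$ the girth exceeds $g$ with probability bounded away from zero. Letting $g$ grow slowly then proves the lemma.

For (B2), fix a prescription. By shrinking an arc we may assume that the exceptional arc $A$ has $\lceil L^c\rceil$ vertices. A \emph{trial} starts at an unexposed position of $A$ of the appropriate class. It exposes the vertex $u$ there and its positions, then the neighbour $w$ for which $u$ plays the prescribed role, and then all positions of $w$ and of its other neighbours. This takes at most $3d^2$ questions, so we can make $\Omega(L^c)$ trials. A trial \emph{succeeds} if each vertex returned has not been seen before, and each position returned lies in the interior of the required arc, at distance at least two from all exposed positions. Only $O(m^{1/4})$ positions are ever exposed. Hence, whatever happened earlier, a trial succeeds with probability at least $(3L)^{-3d^2}$. The number of successes thus dominates a binomial variable of mean $\Omega(L^3)$, and it is less than $L$ with probability $e^{-\Omega(L^3)}$. A union bound over the $m^{O(1)}$ choices gives (B2).

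For (B3), fix $I$ and $J$. For each position of $I$ that is still unexposed, in turn, expose its vertex $u$ and all positions of all vertices in $N[w]$, for every edge $uw$ of type other than $\alpha$. Call such an exploration \emph{dirty} if some answer is a vertex seen before, or a position within distance two of $I\cup J$ or of an exposed position. Each exploration is dirty with conditional probability $O(m^{-9/10})$. So three or more are dirty with probability $O(m^{-12/5})$, while there are only $O(m^{11/5})$ pairs $I,J$. An exploration that is not dirty starts at a vertex not tied to $J$, and exposes no other position of $I$. A dirty one exposes $O(1)$ positions. This gives (B3).

A given set of $a\le m/4$ edges lies in $B_m$ with probability at most $(4/m)^a$. Hence the expected number of $s$-sets violating (B4) is at most $(edm/s)^s(5s/m)^{5s/4}$. For small $\rho$ the sum over $s\le\rho m$ is $o(1)$.

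Finally, the expected number of cycles of length at most $g$ tends to a finite limit. The probabilities of vertex-disjoint short cycles multiply asymptotically. A connected union of two or more distinct cycles has more edges than vertices, so overlapping cycles contribute $O(1/m)$ to each factorial moment. By the method of moments \cite[Section 6.1]{JLR}, the number of these cycles is asymptotically Poisson. It therefore vanishes with probability bounded away from zero.
\end{proof}

We fix these graphs $B_m$ for the rest of the paper.

\section{Rigidity of bounded modifications}\label{sec:main}

From now on all objects form sequences along which $m\to\infty$, and we suppress the index. A quantity is \emph{bounded} if it is $O(1)$, and \emph{linear} if it is at least a positive constant times $m$. Statements are meant for all large $m$.

A \emph{modification} $H$ of $B=B_m$ is obtained by deleting and adding a bounded number of vertices and edges. Each new vertex is assigned to a class, so that every edge of $H$ has a type. A cycle is \emph{monochromatic} if all its edges have the same type.

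\begin{theorem}\label{thm:main}
Let $H$ be a modification of $B$ such that
\begin{enumerate}[label=\textup{(H\arabic*)},itemsep=0pt]
\item every monochromatic cycle of $H$ has linear length, and
\item every nonempty bounded set $U\subseteq V(H)$ contains a vertex with at least $d+\gamma$ neighbours in $V(H)\setminus U$.
\end{enumerate}
Then $H$ is independent or has property $P_\gamma$.
\end{theorem}

The hypotheses pass to subsequences. So we may assume that $H$ is never independent, and it suffices to prove $P_\gamma$ along some subsequence. We pass to subsequences freely.

\subsection{Frames}

Let $\nu$ be the last unit vector of $\R^d$, and fix affinely independent points $q_1,\dots,q_d\in\nu^\perp$. Put $\nu_{ii}=\nu$, and $\nu_{ij}=q_j-q_i$ for $i<j$. At every vertex, the vectors $\nu_\alpha$ of its $d$ types form a basis of $\R^d$.

Call a vertex \emph{touched} if it is deleted, new, or an end of a deleted or added edge. Let $W\subseteq V(B)\cup V(H)$ contain all touched vertices and meet every class of $B$. A \emph{frame} $(W,p)$ consists of such a set and a placement $p$ of $H$ with $p(v)=q_i$ for all $v\in V_i\setminus W$. An edge of type $ii$ with both ends outside $W$ is \emph{collapsed}. The matrix $R(W,p)$ is the rigidity matrix of $(H,p)$, except that the zero row of each collapsed edge $e$ is replaced by $y\mapsto\ip{\nu}{\Delta_ey}$. The motions and stresses of the frame are those of this matrix, and its \emph{nullity} is the dimension of the stress space. An edge is \emph{stressed} if some stress is nonzero on it.

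Frames are limits of frameworks. Choose distinct real numbers $h(v)$, and let
\begin{equation}\label{eq:peps}
p_\varepsilon(v)=p(v)+\varepsilon h(v)\nu\quad(v\notin W),\qquad p_\varepsilon(v)=p(v)\quad(v\in W).
\end{equation}
After the row of each collapsed edge $e$ is divided by $\varepsilon\Delta_eh$, the rigidity matrix of $p_\varepsilon$ tends to $R(W,p)$ as $\varepsilon\to0$. So the rank of a frame is at most the generic rank, and every frame of $H$ has positive nullity.

A \emph{$W$-ear} is a path of $B$ of length at least two that meets $W$ exactly in its ends, or a cycle of $B$ that meets $W$ in exactly one vertex. Call $W$ \emph{isolated} if it is bounded and the length of a shortest $W$-ear tends to infinity. A frame is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item $W$ is isolated,
\item the support of every nonzero stress contains a monochromatic cycle, and
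\item no nonzero motion vanishes outside $W$.
\end{enumerate}
Conditions (A2) and (A3) are unaffected by scaling rows, and they persist under small changes of the matrix. For (A2), this is because a limit of stresses of norm one is a nonzero stress.

\begin{lemma}\label{lem:start}
Along a subsequence, $H$ has an admissible frame.
\end{lemma}

\begin{proof}
Let $T$ consist of the touched vertices and one vertex from each class of $B$. While there is a $T$-ear of bounded length along a subsequence, add its vertices to $T$. By (B1), each such step lowers the number of components of $B[T\cap V(B)]$. So we reach an isolated set $T$. Then $W=T\cup N_B(T)$ is isolated too, and each vertex of $W\setminus T$ has exactly one neighbour in $W$.

Consider the matrix with a row $y\mapsto\ip{\nu_\alpha}{\Delta_ey}$ for each edge $e$ of $H$, where $\alpha$ is the type of $e$. Its equilibrium condition at a vertex splits into one equation for each type. Hence no vertex meets exactly one edge of a given type in the support of a stress, and the matrix satisfies (A2). Place each vertex $v\in W\cap V(H)$ of class $i$ at $q_i+\sigma_v\nu$, where the $\sigma_v$ are small, nonzero and distinct. Up to scaling rows, the matrix of this frame is close to the one just considered. So (A2) holds, and it still holds after we move these vertices slightly to generic positions.

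Let $y$ be a motion that vanishes outside $W$. A vertex of $W\setminus T$ has an edge of each of its types leading out of $W$, and the directions of these edges span $\R^d$. So $y$ vanishes outside $T$. If its support $U$ were nonempty, (H2) would give a vertex of $U$ with $d$ neighbours in $W\setminus U$. These are in generic position, so $y$ would vanish at that vertex. This proves (A3).
\end{proof}

Given an admissible frame, delete $W$ from each cycle $C_\alpha$, and cut the remaining paths at the vertices of $N(W)$. We call the resulting arcs \emph{segments}. Their number is bounded, and by (A1) their lengths tend to infinity. Every vertex outside $W$ lies on a segment of each of its types. We use three facts about them.

First, a stress vanishes on all or none of the edges of a segment, by the equilibrium conditions at its inner vertices. So each segment is either stressed or unstressed.

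Second, if $y$ is a motion, then $\ip{\nu_\alpha}{y(v)}$ is constant along each segment of type $\alpha$. We call this constant the \emph{value} of $y$ on the segment.

Third, a trivial motion has the same value on all segments of a given type, and these $D$ values can be chosen arbitrarily. Indeed, if they all vanish, then $Sq_i+b=0$ for all $i$. A skew-symmetric matrix of rank at most one is zero, so $S=0$ and $b=0$.

\subsection{Moving one vertex}

Put $\lambda=\lceil(\log m)^c\rceil$. A segment is \emph{long} if it has at least $3\lambda$ vertices, and \emph{short} otherwise. We consider admissible frames along subsequences on which each segment is linear or has length $o(m)$, and on which the following three numbers are constant:
\begin{enum} 
\end{enum}
\begin{enumerate}[label=(\roman*),nosep]
\item the nullity;
\item the number of types without a stressed linear segment;
\item the number of unstressed long segments.
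\end{enumerate}
All three are bounded. For (i), this follows from (A2), since boundedly many edges meet all monochromatic cycles. Among all such subsequences and frames, fix one for which this triple is lexicographically smallest. Denote the frame by $(W,p)$ and its nullity by $s\ge1$.

A vertex is \emph{remote} if its distance from $W$ tends to infinity. As degrees are bounded, every set whose size tends to infinity contains a remote vertex. In particular, the vertex given by (B2) can be chosen remote. For $i\neq j$ we call the types $ii$ and $ij$ \emph{adjacent at $i$}. This relation defines a connected graph on the types.

\begin{lemma}\label{lem:move}
Let $\alpha$ and $\beta$ be adjacent at $i$. Let $uw$ be a stressed edge of type $\beta$, where $u\in V_i$ and $w$ is remote. Let $Q$ be a set of unstressed edges, and let $y$ be annihilated by all rows of $R(W,p)$ outside $Q$. Suppose that $y$ vanishes on $N[w]\setminus\{u\}$, and that $\alpha$ is the only type $\tau$ at $u$ with $\ip{\nu_\tau}{y(u)}\ne0$.

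Then there is an admissible frame $(W\cup\{w\},p')$ of nullity $s$ in which every stressed edge remains stressed and some edge of $Q$ is stressed. In particular, $Q\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $w\in V_l$. Move $w$ to $q_l+\sigma(\nu+\xi)$, where $\sigma\neq0$ and $\xi\in\nu^\perp$, and divide the rows of the two edges of type $ll$ at $w$ by $\pm\sigma$. The resulting matrix $R(\sigma,\xi)$ is polynomial in $(\sigma,\xi)$, and $R(0,0)=R(W,p)$. The set $W\cup\{w\}$ is isolated. The matrix $R(0,0)$ satisfies (A3) for this set, since the directions of the edges at $w$ span $\R^d$. So the new frame is admissible for small $(\sigma,\xi)$ with $\sigma\neq0$.

Its nullity is at most $s$ by semicontinuity, and at least $s$ by the choice of $(W,p)$. The stress space is therefore close to the old one, and stressed edges remain stressed.

Let $A(\sigma,\xi)$ be $R(\sigma,\xi)$ without the rows of $Q$. The left kernel of $A(0,0)$ has dimension $s$ and contains a stress $\omega$ with $\omega_{uw}\neq0$. By the assumptions on $y$, only the edge $uw$ contributes to $\omega^TA(\sigma,\xi)y$. If $\beta=ii$, then $y(u)$ is a nonzero vector in $\nu^\perp$, and the contribution is $\pm\omega_{uw}\ip{\xi}{y(u)}$. If $\alpha=ii$, then $y(u)$ is a nonzero multiple of $\nu$, and the contribution is $\pm\omega_{uw}\sigma\ip{\nu}{y(u)}$. In both cases it is a nonzero linear function of $(\sigma,\xi)$.

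By Lemma~\ref{lem:perturb}, the left kernel of $A(\sigma,\xi)$ has dimension less than $s$ for generic $(\sigma,\xi)$. For small generic parameters, some stress of the new frame is thus nonzero on $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{claim}\label{claim:types}
Every type has a stressed linear segment.
\end{claim}

\begin{proof}
By (A2) and (H1), some type has one. If the claim fails, there are types $\alpha,\beta$, adjacent at some $i$, such that $\beta$ has a stressed linear segment and $\alpha$ has none. Let $I$ be a linear segment of type $\alpha$. By (B2) there is an edge $uw$ of that stressed segment, with $u\in V_i$ and $w$ remote, such that $u$ lies in the middle fifth of $I$ and all other vertices of $N[w]\cap C_\alpha$ lie in the first fifth of $I$.

Let $Q$ consist of the two edges of $I$ at $u$. Let $y$ vanish outside $u$, and let $y(u)\neq0$ be orthogonal to $\nu_\tau$ for all types $\tau\neq\alpha$ at $u$. In the frame given by Lemma~\ref{lem:move}, both edges of $Q$ lie on linear segments, and one of these is stressed. The old stressed linear segments are cut into boundedly many pieces. So (i) is unchanged and (ii) has decreased, a contradiction.
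\end{proof}

Fix a stressed linear segment $I_\tau$ of each type $\tau$. By subtracting a trivial motion, we can \emph{normalize} any motion so that its value on every $I_\tau$ is zero.

\begin{claim}\label{claim:long}
Every long segment is stressed, and every normalized motion has value zero on it.
\end{claim}

\begin{proof}
Let $I$ be a long segment of type $\alpha$, and let $\beta$ be adjacent to $\alpha$ at some $i$. Consider any arc $A\subseteq I$ with $\lambda$ vertices. By (B2) there is an edge $uw$ of $I_\beta$, with $u\in A\cap V_i$ and $w$ remote, such that
\begin{equation}\label{eq:private}
x\in I_\tau\quad\text{for all $x\in N[w]$ and all types $\tau$ at $x$ with $(x,\tau)\neq(u,\alpha)$.}
\end{equation}
If a normalized motion had a nonzero value on $I$, then Lemma~\ref{lem:move} would apply with $Q=\emptyset$, which is impossible.

Suppose that $I$ is unstressed, and let $e$ be a middle edge of $I$. The row of $e$ is not spanned by the other rows. So some $y$ is annihilated by all rows except that of $e$, and we can normalize it as before. It has different values on the two halves of $I-e$. Choose a half with nonzero value, and let $A$ consist of its $\lambda$ vertices farthest from $e$. Take $u,w$ as above, and apply Lemma~\ref{lem:move} with $Q=\{e\}$.

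By \eqref{eq:private}, the only unstressed segment that is cut in the new frame is $I$, and it is cut only at $u$. The piece containing $e$ is stressed, and the other piece is short. So (i) and (ii) are unchanged and (iii) has decreased, a contradiction.
\end{proof}

\begin{claim}\label{claim:rigid}
Every motion of $(W,p)$ is trivial.
\end{claim}

\begin{proof}
Let $y$ be a normalized motion. Suppose that it has a nonzero value on a segment $I$ of type $\alpha$. By Claim~\ref{claim:long}, $I$ is short. Let $\beta$ be adjacent to $\alpha$ at some $i$. The length of $I$ tends to infinity, so by (B3) there is a remote vertex $u\in I\cap V_i$ that is tied to no short segment. Let $uw$ be an edge of type $\beta$. Apart from $I$ at $u$, every segment through a vertex of $N[w]$ is long. These segments are stressed and have value zero. So Lemma~\ref{lem:move} applies with $Q=\emptyset$, a contradiction.

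Thus all values are zero and $y$ vanishes outside $W$. By (A3), $y=0$.
\end{proof}

It follows that $R(W,p)$ has rank $d|V(H)|-D$. Hence $H$ is rigid, which proves the theorem for $\gamma=0$. Now let $\gamma=1$.

\begin{claim}\label{claim:corank}
A generic placement of $H$ has a stress $\omega$ with $\dim\ker\Omega(\omega)=O(\lambda)$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:long}, the frame has a stress $\bar\omega$ that is nonzero on all long segments. Since $R(W,p)$ has the largest possible rank, so does the rigidity matrix of the placement $p_\varepsilon$ in \eqref{eq:peps}, for small $\varepsilon\neq0$. The rescaled matrices therefore have stresses tending to $\bar\omega$. Undoing the scaling gives stresses $\omega^\varepsilon$ of $(H,p_\varepsilon)$ such that $\varepsilon\omega^\varepsilon_e$ tends to $\bar\omega_e/\Delta_eh$ on collapsed edges, and to zero on all other edges.

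The collapsed edges form a forest. So the rank of $\lim\varepsilon\Omega(\omega^\varepsilon)$ is the number of collapsed edges on which $\bar\omega\ne0$, which is $|V(H)|-O(\lambda)$. For small $\varepsilon$, the rank of $\Omega(\omega^\varepsilon)$ is at least as large. The claim follows from the remark after Theorem~\ref{thm:connelly}.
\end{proof}

Take a generic placement with a stress of maximum rank, and let $X$ be given by Lemma~\ref{lem:blocks}. Then $|X|=O(\lambda^3)$. Put $L=\lambda^4$, and consider those components of the graphs $C_{ii}-(X\cup W)$ that have at least $4m/L$ vertices. Divide each of these paths into a head and a tail of $\lceil m/L\rceil$ vertices, and a middle part. The middle parts contain all but $O(\lambda^3m/L)=o(m)$ vertices.

For two such paths in different classes, (B2) gives an edge between their heads and an edge between their tails. So their middle parts lie on a common cycle of $H-X$. Hence all middle parts lie in one block of $H-X$, and the vertex set of this block is affine.

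Extend it to a maximal affine set $Z$, and suppose that $U=V(H)\setminus Z$ is nonempty. If $U$ is bounded, then by (H2) it contains a vertex with $d+1$ neighbours in $Z$. Otherwise we may assume that $|U|\to\infty$. Since $|U|=o(m)$, property (B4) shows that at least $|U|/6-O(1)$ untouched vertices of $U$ have at most two neighbours in $U$. Each of them has at least $2d-2\ge d+1$ neighbours in $Z$. In both cases Lemma~\ref{lem:grow} contradicts the maximality of $Z$. So $V(H)$ is affine, and $H$ is globally rigid. \qed

\section{The extremal graphs}\label{sec:extremal}

In this section we write $t=k-1\ge1$ and $\delta=d+t+\gamma$. Sequences are now indexed by $n$. To prove a statement for all deletions and all large $n$, it suffices to prove it for an arbitrary sequence of deletions.

\subsection{Constructions}

\begin{lemma}\label{lem:construct}
Let $J$ be a fixed disjoint union of complete graphs, each on at most $d+2$ vertices, and let $j=|V(J)|$. Let $r\ge0$ be a fixed integer with $j+r$ even. For all large $n$ there is an $n$-vertex modification $G(J,r)$ of some $B_m$, whose set of new vertices induces $J$, such that:
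\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item the vertices of $J$ have degree $2d+1$, another $r$ vertices have degree $2d-1$, and all others have degree $2d$;
\item every cycle of bounded length lies in $J$;
\item however the vertices of $J$ are assigned to classes, every monochromatic cycle not contained in $J$ has linear length.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m$ so that $K=dm-n+j$ is bounded and at least $2j+r$. Take $K$ prescriptions with linear arcs, such that any two of the assigned arcs on the same cycle are at linear distance along it. By (B2) we can satisfy them by $K$ vertices whose mutual distances tend to infinity. Delete these vertices, and call their $2dK$ neighbours \emph{stubs}. In the remaining graph, the distance between any two stubs tends to infinity by (B1). Every monochromatic path between two stubs has linear length, by the choice of the arcs.

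Add $J$, and join its vertices to distinct stubs until they have degree $2d+1$. Leave $r$ of the remaining stubs as they are, and add a perfect matching on the others, whose number is even. Then (a) holds. Each stub meets at most one added edge, so a cycle of added edges lies in $J$. Any other cycle lies in $B_m$ or contains a path of $B_m$ between two stubs. This gives (b) and (c).
\end{proof}

The next lemma verifies (H2). We refer to the components of $J$ as its \emph{cliques}.

\begin{lemma}\label{lem:peel}
Let $G$ have minimum degree at least $\delta$, and let $J\subseteq G$ be a bounded disjoint union of cliques that contains every cycle of bounded length. Suppose that each vertex of $J$ has degree at least $\delta+1$ and at least $d+\gamma$ neighbours outside its clique. Obtain $H$ by deleting at most $t$ vertices and at most one edge from each clique, or, if $J$ is empty, by deleting at most $t$ edges. Then $H$ satisfies \textup{(H2)}.
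\end{lemma}

\begin{proof}
Let $U$ be nonempty and bounded. We may assume that $H[U]$ is connected. Call the cliques and the single vertices outside $J$ \emph{nodes}. The nodes meeting $U$, with the edges of $G$ between them, form a tree, and these edges belong to $H[U]$. Hence each deleted vertex has neighbours in $U$ within at most one node. When $J$ is empty, each deleted edge has at most one end in $U$.

If the tree has only one node, call it $Q$. Otherwise let $Q$ be a leaf affected by at most $\lfloor t/2\rfloor$ of the $t$ deletions. Call these deleted elements \emph{lost}, together with the single vertex of $U\setminus Q$ adjacent to $Q$, if there is one. Since $\lfloor t/2\rfloor+1\le t$, at most $t$ elements are lost in either case. If $Q$ is a vertex outside $J$, it has at least $\delta-t=d+\gamma$ neighbours in $H-U$.

Let $Q$ be a clique. We are done if some vertex of $U\cap Q$ has no lost neighbour outside $Q$. Otherwise fix $v\in U\cap Q$. The other vertices of $U\cap Q$ have distinct lost neighbours, none of which is adjacent to $v$. So at most $t$ neighbours of $v$ are deleted or lie in $U$. Allowing for one deleted edge of $Q$, the vertex $v$ has at least $(\delta+1)-t-1=d+\gamma$ neighbours in $H-U$.
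\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}

The lower bound follows from \eqref{eq:basic}. Here $\delta\ge2d+1$. We construct a graph with $\lceil\delta n/2\rceil$ edges that has $P_\gamma$ after the deletion of at most $t$ vertices, and also after the deletion of at most $t$ edges.

Put $b=(2d+1)t$. Let $J$ consist of $2(2d+1)(t+b)$ isolated vertices, and let $G_1=G(J,0)$. Its girth tends to infinity. We raise its degrees by the switching argument of Erd\H{o}s and Sachs \cite{ES}. Fix $g$, and take a supergraph of $G_1$ on the same vertices, with girth at least $g$ and maximum degree at most $\delta$, that has as many edges as possible. Its vertices of degree less than $\delta$ are within distance $g$ of each other. So their number is bounded, and linearly many edges have been added.

Suppose that the degree sum is at most $\delta n-2$. Choose vertices $x,x'$, possibly equal, that can take two more edge ends. Replace an added edge $yy'$ at distance at least $g$ from $\{x,x'\}$ by $xy$ and $x'y'$. The girth stays at least $g$, contrary to maximality. So the degree sum is $\delta n$ or $\delta n-1$. In the second case, join the deficient vertex to a distant vertex. Letting $g$ grow slowly, we obtain $G\supseteq G_1$ with minimum degree $\delta$, with $\lceil\delta n/2\rceil$ edges, and with girth tending to infinity.

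Perform the deletion, and let $G'$ and $G_1'$ be what remains of $G$ and $G_1$. Call $U\subseteq V(G_1')$ \emph{weak} if each of its vertices has fewer than $d+\gamma$ neighbours in $G_1'-U$. A bounded weak set spans a forest. Summing its degrees gives $2d|U|-b\le(d+2)|U|$, so $|U|\le b$. The union of two weak sets is weak. Hence there is a weak set $U_0$ of size at most $b$ that contains every bounded weak set.

The graph $H=G_1'-U_0$ satisfies (H1) and (H2). By the choice of $J$ it has at least $dn$ edges, so it is not independent. By Theorem~\ref{thm:main}, it has $P_\gamma$. Lemma~\ref{lem:peel}, applied to $G$ with no cliques, shows that $G'$ satisfies (H2). So the vertices of $U_0$ can be put back one at a time, each with at least $d+\gamma$ edges of $G'$. Thus $G'$ has $P_\gamma$. \qed

\subsection{Proof of Theorem \ref{thm:edge}}

The lower bound follows from \eqref{eq:basic}, and the case $\delta\ge2d+1$ was settled in the previous subsection. If $\delta=2d$, take $G=G(\emptyset,0)$, which has $dn$ edges. If $\delta<2d$, take $G=G(\emptyset,2(D-t-\gamma))$, which has $dn-D+t+\gamma$ edges. In both cases $G$ has minimum degree at least $\delta$.

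Let $H$ be obtained from $G$ by deleting at most $t$ edges. By Lemmas~\ref{lem:construct} and~\ref{lem:peel}, it satisfies (H1) and (H2). Moreover,
\begin{equation}\label{eq:count}
|E(H)|\ge d|V(H)|-D+\gamma .
\end{equation}
If $H$ is independent, then \eqref{eq:count} forces $\gamma=0$ and shows that $H$ is rigid. Otherwise $H$ has $P_\gamma$ by Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:small}}

Here $t+\gamma\le d$. Put $a=td-D+\gamma$ and $\ell=2t-d-1$. Then $2a=\ell d+2\gamma$ and $\mu=\max\{0,\ell+\gamma\}$.

\medskip\noindent\emph{The upper bound.}
We need a graph $G$ with $dn+a+\mu$ edges. As in the previous proof, it suffices to find, for every set $S$ of at most $t$ vertices, a spanning subgraph $H$ of $G-S$ satisfying (H1), (H2) and \eqref{eq:count}.

If $\mu=0$, then $a\le0$, and we take $G=G(\emptyset,-2a)$ and $H=G-S$. When $a<0$ we have $t\le d/2$, and hence $\delta\le2d-1$. So Lemma~\ref{lem:peel} applies. At most $2d|S|$ edges are deleted, which gives \eqref{eq:count}.

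Let $\mu>0$. Then $a>0$, and $2(a+\mu)\le\mu(d+2-\gamma)$. This is an equality for $\gamma=0$, and for $\gamma=1$ it says $\ell\le d-3$, which holds as $t\le d-1$. So we can choose $J$ with $2(a+\mu)$ vertices and $\mu$ cliques, each on at most $d+2-\gamma$ vertices. Let $G=G(J,0)$. Obtain $H$ from $G-S$ by deleting one edge from each clique that has $d+2$ vertices and is disjoint from $S$. Each vertex of $J$ has at least $d+\gamma$ neighbours outside its clique, so Lemma~\ref{lem:peel} gives (H2).

Deleting $s\ge1$ vertices of one clique removes at most $(2d+1)s-\binom s2\le2ds+1$ edges. Thus at most $2d|S|+\mu$ edges are removed in all, and \eqref{eq:count} follows.

For (H1), we assign classes to the remaining vertices of $J$. If at most $d+1$ vertices of a clique remain, give them distinct classes, with at most one repetition. If $d+2$ remain, put the ends of the deleted edge and one more vertex in the first class, and one vertex in each other class. No monochromatic cycle is then left in $J$, and Lemma~\ref{lem:construct}(c) gives (H1).

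\medskip\noindent\emph{The lower bound.}
We refine the count of Kaszanitzky and Kir\'aly \cite{KK}. Let $G$ have $P_\gamma$ after the deletion of any set of at most $t$ vertices, and let $|E(G)|=dn+a+\mu'$. We may assume that $\mu'\le2-\gamma$. Put $x(v)=\deg(v)-2d$, so that $\sum_vx(v)=2(a+\mu')$.

Since $G$ and all $G-v$ are rigid, both $\mu'$ and the maximum degree are bounded. Hence a positive proportion of the vertices have $x(v)\ge0$. Any set $S_0$ of at most $t$ vertices can thus be extended to a $t$-set $S$ by such vertices, without spanning further edges and avoiding any given bounded set. Then
\[
|E(G-S)|\le d(n-t)-D+\gamma+\mu'-\sum_{v\in S_0}x(v)+i(S_0).
\]
By \eqref{eq:basic}, this implies
\begin{equation}\label{eq:excess}
\sum_{v\in S_0}x(v)-i(S_0)\le\mu'\qquad(|S_0|\le t).
\end{equation}
It also implies that $G$ contains no $K_{d+3}$. Indeed, this graph has three independent stresses, so a rigid graph $G-S$ containing it would have at least $d(n-t)-D+3$ edges.

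Let $P=\{v:x(v)>0\}$. Taking $S_0=\emptyset$ in \eqref{eq:excess} gives $\mu'\ge0$. If $\mu\ge1$, then $a>0$, so $P\neq\emptyset$ and $\mu'\ge1$.

Suppose that $\mu\ge2$ and $\mu'=1$. Then $t\ge2$, and \eqref{eq:excess} shows that $P$ is a clique on which $x=1$. Its size is at least $2a+2\ge d+4$, a contradiction.

Finally, suppose that $\gamma=0$, $\mu\ge3$ and $\mu'=2$. Then $t\ge3$ and $\sum_{v\in P}x(v)\ge3d+4$. If some $x(v)=2$, then by \eqref{eq:excess} every other vertex of $P$ is adjacent to $v$ and has $x=1$. The sum is then at most $2d+4$, which is too small. So $x=1$ on $P$, and $P$ contains no three independent vertices. In particular $P$ is bounded. As $G$ is connected, some $v\in P$ has at most $2d$ neighbours in $P$. Its non-neighbours in $P$ form a clique of size at least $d+3$, a contradiction.

Therefore $\mu'\ge\min\{\mu,3-\gamma\}$. \qed

\section{Concluding remarks}

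\subsection{The remaining values of $k$}

The first cases not decided by our theorems are $g_0(n,5,6)\in\{5n+13,5n+14\}$ and $g_1(n,5,5)\in\{5n+8,5n+9\}$. In the undecided range, \eqref{eq:excess} requires the vertices of degree above $2d$ to have no large independent set. At the same time, every stress supported on them wastes an edge. Our construction groups these vertices into disjoint cliques. We do not know whether this is optimal when $\mu>3-\gamma$.

\subsection{Small orders}

Because the proof of Theorem~\ref{thm:main} passes to subsequences, it gives no explicit bound on how large $n$ must be. It would be interesting to know whether the same formulas hold as soon as $n$ exceeds a polynomial in $d$ and $k$.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AR} L. Asimow and B. Roth, The rigidity of graphs, \emph{Trans. Amer. Math. Soc.} 245 (1978).

\bibitem{CJJP} Q. Chen, S. Jajodia, T. Jord\'an and K. Perkins, Redundantly globally rigid braced triangulations, \emph{Ars Math. Contemp.} 24 (2024).

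\bibitem{Con} R. Connelly, Generic global rigidity, \emph{Discrete Comput. Geom.} 33 (2005).

\bibitem{CW} R. Connelly and W. Whiteley, Global rigidity: the effect of coning, \emph{Discrete Comput. Geom.} 43 (2010).

\bibitem{ES} P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963).

\bibitem{GHT} S. J. Gortler, A. D. Healy and D. P. Thurston, Characterizing generic global rigidity, \emph{Amer. J. Math.} 132 (2010).

\bibitem{Hen} B. Hendrickson, Conditions for unique graph realizations, \emph{SIAM J. Comput.} 21 (1992).

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Jor} T. Jord\'an, Minimum size highly redundantly rigid graphs in the plane, \emph{Graphs Combin.} 37 (2021).

\bibitem{JPR} T. Jord\'an, C. Poston and R. Roach, Extremal families of redundantly rigid graphs in three dimensions, \emph{Discrete Appl. Math.} 322 (2022).

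\bibitem{KK} V. E. Kaszanitzky and Cs. Kir\'aly, On minimally highly vertex-redundantly rigid graphs, \emph{Graphs Combin.} 32 (2016).

\bibitem{KLM} M. Krivelevich, A. Lew and P. Michaeli, Rigid partitions: from high connectivity to random graphs, \emph{J. Combin. Theory Ser. B} (2025).

\bibitem{LNPR} A. Lew, E. Nevo, Y. Peled and O. E. Raz, Rigidity expander graphs, \emph{Combinatorica} 45 (2025).

\bibitem{MYA} S. A. Motevallian, C. Yu and B. D. O. Anderson, On the robustness to multiple agent losses in 2D and 3D formations, \emph{Internat. J. Robust Nonlinear Control} 25 (2015).

\bibitem{Ser} B. Servatius, Birigidity in the plane, \emph{SIAM J. Discrete Math.} 2 (1989).

\bibitem{SYA} T. H. Summers, C. Yu and B. D. O. Anderson, Addressing agent loss in vehicle formations and sensor networks, \emph{Internat. J. Robust Nonlinear Control} 19 (2009).

\bibitem{Tay} T.-S. Tay, A new proof of Laman's theorem, \emph{Graphs Combin.} 9 (1993).

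\end{thebibliography}

\end{document}
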